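\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}

\begin{document}

\title[Mixed problems without flatness]{$W^{2,p}$ solvability for mixed boundary value problems without flatness of the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
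\subjclass[2020]{Primary 35J25; Secondary 35B65, 42B37}

\begin{abstract}
We consider the mixed Dirichlet--Neumann problem on a $C^{1,\alpha}$ domain with an arbitrary closed Dirichlet set. It is solvable in $W^{2,1}$ for Hardy space data if and only if the Dirichlet set is Ahlfors regular. For such sets, it is solvable in $W^{2,p}$ for some $p>1$ if and only if the Neumann set has thin boundary layers. When the Dirichlet set is a finite union of Lipschitz patches, with arbitrary constants, we reach the whole range $1<p<4/3$, $\alpha>1-1/p$, and prove a restricted weak type estimate at $p=4/3$. The strong estimate at $4/3$ fails for every such set, and a log-Lipschitz interface can rule out every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded connected domain of class $C^{1,\alpha}$, $0<\alpha<1$, with outward unit normal $\nu$ and surface measure $\sigma$. Given a closed set $\cD\subset\p\Omega$, put $\cN:=\p\Omega\setminus\cD$ and consider
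\begin{equation}
 \left\{
 \begin{aligned}
  -\Delta u&=f &&\text{in }\Omega,\\
  u&=0 &&\text{on }\cD,\\
  \p_\nu u&=0 &&\text{on }\cN.
 \end{aligned}
 \right.
 \tag{P}\label{P}
\end{equation}
We assume that the interface $\Gamma:=\cD\cap\overline{\cN}$ is nonempty and write $\delta(x):=\dist(x,\Gamma)$. A solution is a function $u\in W^{2,1}(\Omega)$ which satisfies the equation a.e.\ and whose traces satisfy the boundary conditions $\sigma$-a.e.

Let $X^p:=L^p(\Omega)$ for $1<p<\infty$, and let $X^1:=H^1_\cD(\Omega)$ be the adapted Hardy space of \cite{KL}, recalled in Section~\ref{sec-def}. We call \eqref{P} \emph{solvable in $W^{2,p}$} if it has a solution in $W^{2,p}(\Omega)$ for each $f\in X^p$. By Section~\ref{sec-unique}, the solution is then unique and
\begin{equation}\label{main-est}
 \|u\|_{W^{2,p}(\Omega)}\le C\|f\|_{X^p}.
\end{equation}
Khandelwal and Li \cite[Theorem~1.1]{KL} recently proved solvability for $1\le p<4/3$ and $\alpha>1-1/p$, together with a bound for $\delta^{-1}\nabla u$ in $L^p$. They require $\Gamma$ to be Reifenberg flat with a small constant. This paper is concerned with the following question:
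\begin{center}
\textit{which properties of $\cD$ does solvability in $W^{2,p}$ actually require?}
\end{center}

The answer involves three conditions. In each of them $0<r\le\diam\Omega$ is arbitrary, and $c,C,\epsi$ are fixed positive constants. The set $\cD$ is \emph{Ahlfors regular} if
\begin{equation}
 \sigma(\cD\cap B_r(x))\ge cr^{n-1}\qquad\text{for all }x\in\cD.
 \tag{AR}\label{AR}
\end{equation}
The set $\cN$ has \emph{thin layers} if
\begin{equation}
 \sigma(\cN\cap B_r(z)\cap\{\delta<tr\})\le Ct^{\epsi}r^{n-1}\qquad\text{for all }z\in\Gamma,\ 0<t\le1.
 \tag{TL}\label{TL}
\end{equation}
The \emph{corkscrew condition} holds if
\begin{equation}
 \text{for each $z\in\Gamma$ there is $y\in\cD$ with }\ \p\Omega\cap B_{cr}(y)\subset\cD\cap B_r(z).
 \tag{CS}\label{CS}
\end{equation}
The last condition implies the other two. The first allows $\Gamma$ to have positive surface measure.

\begin{theorem}\label{thm-char}
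Let $\Omega$ and $\cD$ be as above.
\begin{enumerate}
\item Problem \eqref{P} is solvable in $W^{2,1}$ if and only if \eqref{AR} holds.
\item Assume \eqref{AR}. Then \eqref{P} is solvable in $W^{2,p}$ for some $p>1$ if and only if \eqref{TL} holds. In that case it is solvable for all $p$ in an interval $[1,p_0)$, $p_0>1$.
\item Problem \eqref{P} is solvable in $W^{2,1}$ with the additional bound $\|\delta^{-1}\nabla u\|_{L^1(\Omega)}\le C\|f\|_{X^1}$ if and only if \eqref{CS} holds. In that case, for all $p$ in an interval $[1,p_0)$, $p_0>1$,
\begin{equation}\label{weighted-est}
 \|D^2u\|_{L^p(\Omega)}+\|\delta^{-1}\nabla u\|_{L^p(\Omega)}+\|\delta^{-2}u\|_{L^p(\Omega)}\le C\|f\|_{X^p}.
\end{equation}
\end{enumerate}
\end{theorem}

Our second theorem concerns the full range of exponents. A $(\theta,L)$-\emph{patch} is a closed subset of $\p\Omega$ which, at each small scale $r$, is bounded by an $L$-Lipschitz graph up to an error $\theta r$; see Definition~\ref{def-patch}. The case $\theta=0$ is that of a \emph{Lipschitz patch}. The setting of \cite[Theorem~1.1]{KL} is that of a single patch with $L=0$.

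\begin{theorem}\label{thm-range}
Let $L\ge0$ be arbitrary.
\begin{enumerate}
\item Let $1<p<4/3$ and $\alpha>1-1/p$. There is $\theta_0=\theta_0(n,\alpha,p,L)>0$ such that, if $\cD$ is a finite union of $(\theta_0,L)$-patches, then \eqref{P} is solvable in $W^{2,p}$ and \eqref{weighted-est} holds.
\item Let $\alpha>1/4$ and let $\cD$ be a finite union of Lipschitz patches. Then, in addition,
\[
 \|D^2u\|_{L^{4/3,\infty}(\Omega)}\le C\|f\|_{L^{4/3,1}(\Omega)}.
\]
\end{enumerate}
\end{theorem}

The patches may overlap or touch in any way, so checkerboards and tangent discs are allowed. Neither the exponent $4/3$ nor the Lipschitz modulus can be relaxed.

\begin{proposition}\label{prop-sharp}
\leavevmode
\begin{enumerate}
\item Suppose that \eqref{AR} holds and $\mathcal H^{n-2}(\Gamma)<\infty$, as is the case for a finite union of Lipschitz patches. Then \eqref{P} is not solvable in $W^{2,p}$ for any $p\in[4/3,\infty)$.
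\item There are a smooth domain $\Omega\subset\bR^3$ and a set $\cD$, whose interface is locally a graph with modulus of continuity $Cs\log(1/s)$, such that \eqref{P} is solvable in $W^{2,p}$ for $p=1$ and for no $p>1$.
\end{enumerate}
\end{proposition}

If $p>1$ and $\alpha>1-1/p$, the map $u\mapsto(u,\p_\nu u)$ from $W^{2,p}(\Omega)$ to $W^{2-1/p,p}(\p\Omega)\times W^{1-1/p,p}(\p\Omega)$ has a bounded right inverse \cite[Proposition~7.12]{MMS}. Subtracting an extension of the boundary data, as in \cite{KL}, gives the following.

\begin{corollary}
Let $p>1$ be an exponent of solvability provided by Theorem~\ref{thm-char} or~\ref{thm-range}, with $\alpha>1-1/p$. For $f\in L^p(\Omega)$, $g_\cD\in W^{2-1/p,p}(\p\Omega)$ and $g_\cN\in W^{1-1/p,p}(\p\Omega)$, exactly one $u\in W^{2,p}(\Omega)$ satisfies $-\Delta u=f$ in $\Omega$, $u=g_\cD$ on $\cD$ and $\p_\nu u=g_\cN$ on $\cN$. It depends continuously on the data.
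\end{corollary}

For smooth domains and interfaces, the regularity theory is due to Shamir \cite{Sh} and Beir\~ao da Veiga \cite{BdV}, who reached $W^{2,p}$, $p<4/3$. Savar\'e \cite{Sa} proved $B^{3/2}_{2,\infty}$ regularity of energy solutions on $C^{1,1}$ domains. For Lipschitz interfaces, Brown and Croyle \cite{BC} used this to obtain non-tangential estimates. Dong and Li \cite{DL} proved $W^{1,s}$ estimates, $2\le s<2n/(n-1)$, for interfaces close to Lipschitz graphs, and our patches are modelled on their condition. For flat interfaces the range is $s<4$ \cite{CDL}. Taylor, Ott and Brown \cite{TOB} obtained non-tangential estimates with exponents near $1$ under \eqref{CS} and a dimension restriction on $\Gamma$; see \cite{DU} for variable coefficients.

In \cite{KL}, the function $\delta^{-1}\nabla u$ is estimated by H\"older's inequality. This requires $\Gamma$ to have dimension close to $n-2$ even when $p=1$, and it reaches $4/3$ only through $W^{1,s}$ estimates for all $s<4$. With the exponents of \cite{DL} it would give $p<2n/(2n-1)$. Better gradient estimates cannot close the gap. At the tip of a narrow Dirichlet sector in $\p\bR^3_+$, solutions behave like $|x|^\lambda$ with $\lambda$ small, and their gradients are not in $L^{3/(1-\lambda)}$.

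We therefore estimate $u$ rather than $\nabla u$, which makes the maximum principle available. A Whitney decomposition of $\cN$ alone reduces \eqref{main-est} to a bound for $\delta^{-2}u$ on a tent over $\cN$. For $p$ near $1$, this bound comes from a pointwise estimate for potentials of Carleson measures. That estimate is in the spirit of the results on harmonic measure of Jones and Marshall \cite{JM} and of Bennewitz and Lewis \cite{BL}. For the full range we prove that homogeneous solutions are of size $\delta^{1/2}$ in quadratic mean along a Lipschitz interface. Here we use Savar\'e's translation method, with a bootstrap to handle $C^{1,\alpha}$ boundaries. On a flat boundary, the corresponding estimate is known for the half-Laplacian, by Borthagaray and Nochetto \cite{BN} and by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}.

Two questions are not settled here. We do not characterize solvability for $p>1$ when \eqref{AR} fails, and we do not know whether Proposition~\ref{prop-sharp}(a) extends to interfaces of infinite measure.

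Section~\ref{sec-def} collects definitions and standard estimates. Section~\ref{sec-whitney} contains the Whitney reduction, and Section~\ref{sec-hardy} the endpoint estimate. Uniqueness is the subject of Section~\ref{sec-unique}. The results for $L^p$ data are proved in Section~\ref{sec-Lp}, and all necessity and sharpness statements in Section~\ref{sec-nec}.

\section{Definitions, function spaces and standard estimates}\label{sec-def}

\subsection{Geometry of the boundary decomposition}
Put $\Omega_r(x):=\Omega\cap B_r(x)$ and
\[
 \rho(x):=\dist(x,\p\Omega),\qquad d(x):=\dist(x,\cD),\qquad\text{so that }\rho\le d\le\delta .
\]
Unless stated otherwise, constants may depend on $\Omega$, $\cD$ and the exponents.

Fix $r_0\in(0,\diam\Omega)$ with the following property. In each ball $B_{10r_0}(z)$, $z\in\p\Omega$, the domain is the region above the graph of a function $\psi$ on the tangent plane, and $\|\nabla\psi\|_\infty+r_0^\alpha[\nabla\psi]_{C^\alpha}$ is below a small dimensional constant. For $x\in\overline\Omega$ and $r\le r_0$, the set $\Omega_r(x)$ is then star-shaped with respect to a ball of radius $r/4$. Hence the Poincar\'e, trace and interpolation inequalities hold on it with scale-invariant constants. If $x\in\p\Omega$, then $\p\Omega\cap B_r(x)$ is connected, so it lies in $\cD$ or in $\cN$ whenever it misses $\Gamma$. In particular $d\simeq\delta$ on $\cN$. It suffices to check \eqref{AR}, \eqref{TL} and \eqref{CS} for small $r$.

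\begin{definition}\label{def-patch}
Let $0\le\theta\le1/8$ and $L\ge0$. A nonempty closed set $\cD\subset\p\Omega$ is a $(\theta,L)$-patch if there is $R_0>0$ such that the following holds for every $z$ in its relative boundary and every $0<r\le R_0$. There are orthonormal coordinates $x=(x_1,x'',x_n)$ centered at $z$, with $e_n=-\nu(z)$, and an $L$-Lipschitz function $\varphi$ on $\bR^{n-2}$ with $\varphi(0)=0$, such that within $\p\Omega\cap B_r(z)$,
\[
 \{x_1\le\varphi(x'')-\theta r\}\subset\cD\subset\{x_1\le\varphi(x'')+\theta r\}.
\]
\end{definition}

When patches are involved we take $r_0\le R_0$. A finite union of patches satisfies \eqref{CS}, and \eqref{CS} implies \eqref{AR}. Condition \eqref{CS} also makes $\Gamma$ porous in $\p\Omega$. Therefore, for some $\epsi>0$, the set $\Gamma\cap B_r(z)$ can be covered by $Ct^{1-n+\epsi}$ balls of radius $tr$; see \cite{Lu}. This gives \eqref{TL} and
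\begin{equation}\label{porous}
 |B_r(z)\cap\{\delta<tr\}|\le Ct^{1+\epsi}r^n\qquad(z\in\Gamma,\ r\le r_0,\ 0<t\le1).
\end{equation}

\subsection{Atoms}
An \emph{atom} is a function $a$ supported in some $\Omega_R(x_0)$, with $x_0\in\overline\Omega$ and $R\le2\diam\Omega$, such that $|a|\le|\Omega_R(x_0)|^{-1}$, and such that $\int a=0$ in case $B_{2R}(x_0)\cap\cD=\emptyset$. As in \cite{KL}, $H^1_\cD(\Omega)$ is the space of sums $\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|<\infty$, normed by the infimum of $\sum|\lambda_j|$. It is a Banach space continuously embedded in $L^1(\Omega)$.

\subsection{Pure boundary conditions}
We use the following known estimates for $C^{1,\alpha}$ domains. Let $1<q<1/(1-\alpha)$, $x\in\overline\Omega$ and $2r\le r_0$. Let $v\in W^{1,2}(\Omega_{2r}(x))$ be a weak solution of $-\Delta v=g\in L^\infty$, with zero Dirichlet data on all of $\p\Omega\cap B_{2r}(x)$ or zero Neumann data on all of it. Then
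\begin{gather}
 \sum_{i=0}^2r^i\Big(\fint_{\Omega_r(x)}|D^iv|^q\Big)^{1/q}\le Cr^2\Big(\fint_{\Omega_{2r}(x)}|g|^q\Big)^{1/q}+C\fint_{\Omega_{2r}(x)}|v|,\label{loc-W2q}\\
 \sup_{\Omega_r(x)}\big(|v|+r|\nabla v|\big)\le C(n,\alpha)\fint_{\Omega_{2r}(x)}|v|\qquad\text{if }g=0.\label{loc-grad}
\end{gather}
Moreover, the solution operator $G_0$ of the pure Dirichlet problem is bounded from $L^q(\Omega)$ to $W^{2,q}(\Omega)$. For the second-order estimates see \cite[Chapter~14]{MS} and \cite{DL2}; \eqref{loc-grad} follows from the Schauder estimate. The Dirichlet Green function and the Poisson kernel satisfy
\begin{equation}\label{kernels}
 G_0(x,y)\le C\,\frac{\rho(x)\min\{\rho(y),|x-y|\}}{|x-y|^n},\qquad P(x,y)\simeq\frac{\rho(x)}{|x-y|^n}.
\end{equation}
These are classical consequences of \eqref{loc-grad} and of the Hopf lemma in $C^{1,\alpha}$ domains; see \cite{Wi}.

For $\phi\in C(\overline\Omega)$, let $H\phi$ be the harmonic extension of $\phi|_{\p\Omega}$. If also $\phi\in W^{2,q}(\Omega)$, smooth approximation gives
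\begin{equation}\label{H-formula}
 H\phi=\phi+G_0\Delta\phi .
\end{equation}

\subsection{Energy solutions}
Assume \eqref{AR}, and let $\cV$ be the space of $h\in W^{1,2}(\Omega)$ with zero trace $\sigma$-a.e.\ on $\cD$. For bounded $f$, define $Gf\in\cV$ by $\int\nabla Gf\cdot\nabla h=\int fh$ for all $h\in\cV$. The operator $G$ is symmetric and preserves positivity.

A \emph{local solution} in $\Omega_r(x)$, $r\le r_0$, is a function $v\in W^{1,2}(\Omega_r(x))$ which vanishes on $\cD\cap B_r(x)$ and satisfies $\int\nabla v\cdot\nabla h=0$ for all $h\in\cV$ supported in $B_r(x)$. Its positive and negative parts are subsolutions of the pure Neumann problem. After flattening and even reflection, the interior theory of \cite[Chapter~8]{GT} applies. It gives Caccioppoli's inequality and
\begin{equation}\label{loc-bdd}
 \sup_{\Omega_{r/2}(x)}|v|\le C(n,s)\Big(\fint_{\Omega_r(x)}|v|^s\Big)^{1/s}\qquad\text{for every }s>0.
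\end{equation}
Likewise, if $h\ge0$ solves $-\Delta h=g$ in $\Omega_{2r}(x)$ with zero Neumann data on $\p\Omega\cap B_{2r}(x)$, then
\begin{equation}\label{harnack}
 \sup_{\Omega_r(x)}h\le C\inf_{\Omega_r(x)}h+Cr^2\Big(\fint_{\Omega_{2r}(x)}|g|^{2n}\Big)^{1/(2n)}.
\end{equation}

We also need the standard decay at $\cD$; cf.\ \cite{ER}. Let $x\in\cD$, and let $v\le1$ be a local solution in $\Omega_r(x)$. Then $h=1-v_+$ is a Neumann supersolution equal to $1$ on $\cD$. By \eqref{AR}, the trace inequality for $h^2$ and Caccioppoli's inequality, $\fint_{\Omega_{r/2}(x)}h\ge c$. The weak Harnack inequality gives $v\le1-c$ on $\Omega_{r/4}(x)$. The usual iteration, with a bounded right-hand side, shows that $Gf\in C(\overline\Omega)$, that $\|Gf\|_\infty\le C\|f\|_\infty$, and that for some $\gamma\in(0,1)$,
\begin{equation}\label{decay}
 |Gf|\le C(d/s)^\gamma\big(\|Gf\|_\infty+s^2\|f\|_\infty\big)\qquad\text{for all }s>0.
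\end{equation}
By truncation, $Gf$ is a $W^{1,2}$ limit of functions vanishing near $\cD$. The solutions constructed below therefore also lie in the space $W^{1,p}_\cD(\Omega)$ used in \cite{KL}.

\begin{lemma}\label{lem-schur}
Assume \eqref{AR}. Let $1\le p<\infty$ and $r>0$, and let $g\ge0$ be bounded and vanish outside $\{d<r\}$. Then
\[
 \int_{\Omega\cap\{d<r\}}(Gg)^p\le Cr^{2p}\int_\Omega(d/r)^\gamma g^p .
\]
\end{lemma}

\begin{proof}
The function $w=G\chi_{\{d<r\}}$ attains its maximum on $\{d\le r\}$. Taking $s=Kr$ in \eqref{decay}, with $K$ large, gives $w\le Cr^2$. Taking $s=r$ then gives $w\le Cr^2(d/r)^\gamma$. H\"older's inequality for the positive operator $G$ yields $(Gg)^p\le w^{p-1}G(g^p)$. Integrate over $\{d<r\}$ and use the symmetry of $G$.
\end{proof}

\section{A Whitney reduction on the Neumann set}\label{sec-whitney}

Put $\ell(x):=c_*d(x)$ with $c_*:=r_0/(100\diam\Omega)$, so that $100\ell\le\min\{d,r_0\}$ on $\overline\Omega$. By the Vitali lemma there are points $x_j\in\cN$ such that, with $\ell_j:=\ell(x_j)$, the balls $B_{\ell_j/10}(x_j)$ are disjoint and the balls $B_{\ell_j/2}(x_j)$ cover $\cN$. Choose $\eta_j\in C_c^\infty(B_{\ell_j}(x_j))$ with $|D^i\eta_j|\le C\ell_j^{-i}$ for $i\le2$ and $\sum\eta_j=1$ on $\cN$. Define the tent over $\cN$ by
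\[
 T:=\bigcup_jT_j,\qquad T_j:=\Omega_{2\ell_j}(x_j).
\]
The sets $T_j$ have bounded overlap, and $d\simeq\delta\simeq\ell_j$ on $T_j$.

\begin{proposition}\label{prop-whitney}
Assume \eqref{AR}. Let $f$ be bounded, $u=Gf$ and $U:=\chi_T\delta^{-2}|u|$.
\begin{enumerate}
\item If $1<p<1/(1-\alpha)$, then $\|u\|_{W^{2,p}(\Omega)}\le C(\|f\|_{L^p}+\|U\|_{L^p})$.
\item If $f$ is an atom, then $\|u\|_{W^{2,1}(\Omega)}\le C(1+\|U\|_{L^1})$.
\end{enumerate}
In either case, if the right-hand side is finite, then $u$ is a solution of \eqref{P}.
\end{proposition}

\begin{proof}
The last assertion follows from the weak formulation by integration by parts. Put $\phi_j:=\eta_ju$. The Neumann case of \eqref{loc-W2q} gives, for $1<q<1/(1-\alpha)$,
\begin{equation}\label{pieces}
 \|\phi_j\|_{W^{2,q}}^q\le C\int_{T_j}|f|^q+C|T_j|\Big(\fint_{T_j}U\Big)^q .
\end{equation}
Since $u$ is continuous and vanishes on $\cD$, the series $\phi:=\sum\phi_j$ converges uniformly, and $\phi=u$ on $\p\Omega$. Hence
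\begin{equation}\label{repr}
 u=G_0f+H\phi=G_0f+\sum_jH\phi_j .
\end{equation}
Part (a) follows by summing \eqref{pieces} with $q=p$ and using \eqref{H-formula}. For (b), fix $q$, and let $\Omega_R(x_0)$ be the set associated with the atom $f$.

\medskip\noindent\textbf{Step 1. Dirichlet potentials.}
If $g\in L^q$ is supported in $\Omega_s(y)$ with $y\in\p\Omega$, then
\begin{equation}\label{dir-atom}
 \|G_0g\|_{W^{2,1}}\le Cs^{n-n/q}\|g\|_{L^q}.
\end{equation}
On $\Omega_{4s}(y)$ this follows from H\"older's inequality and the $W^{2,q}$ bound. For $|x-y|\ge2s$, \eqref{kernels} and symmetry give $|G_0g(x)|\le Cs|x-y|^{1-n}\|g\|_{L^1}$. By \eqref{loc-W2q}, the annulus $2^is\le|x-y|<2^{i+1}s$, $i\ge2$, then contributes at most $C2^{-i}\|g\|_{L^1}$. This proves \eqref{dir-atom}. Together with \eqref{H-formula} and \eqref{pieces}, it gives
\begin{equation}\label{pieces-1}
 \|H\phi_j\|_{W^{2,1}}\le C|T_j|\,\|f\|_{L^\infty(T_j)}+C\int_{T_j}U .
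\end{equation}

\medskip\noindent\textbf{Step 2. The case $R\ge\ell(x_0)/100$.}
The support of $f$ lies in a ball of radius $CR$ centered on $\cD$, so $\|G_0f\|_{W^{2,1}}\le C$ by \eqref{dir-atom}. Every $T_j$ meeting this support lies in $B_{CR}(x_0)$. Summing \eqref{pieces-1} in \eqref{repr} proves (b).

\medskip\noindent\textbf{Step 3. The case $R<\ell/100$, where $\ell:=\ell(x_0)$.}
Balls are now centered at $x_0$ unless stated otherwise. Since $\int f=0$, Poincar\'e's inequality gives $\|\nabla u\|_{L^2}\le CR^{1-n/2}$. Applying \eqref{loc-W2q} to $u$ minus a constant, we get $\int_{\Omega_{4R}}|D^2u|\le C$.

Next we use duality, as in \cite{KL}. Let $2R\le s\le\ell$, and let $F\in L^2(\Omega;\bR^n)$ vanish in $B_s$. Define $w\in\cV$ by $\int\nabla w\cdot\nabla h=\int F\cdot\nabla h$ for $h\in\cV$. By \eqref{loc-grad}, applied to $w$ minus a constant,
\[
 \Big|\int F\cdot\nabla u\Big|=\Big|\int fw\Big|\le CR\sup_{\Omega_R}|\nabla w|\le CRs^{-n/2}\|F\|_{L^2}.
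\]
Thus $\|\nabla u\|_{L^2(\Omega\setminus B_s)}\le CRs^{-n/2}$. By \eqref{loc-W2q} and Poincar\'e's inequality on balls of radius comparable to $s$, we get $\int_{\Omega_{4s}\setminus B_{2s}}|D^2u|\le CR/s$. Summing over dyadic $s$, and using Lemma~\ref{lem-schur} for $|f|$, we find
\begin{equation}\label{near-atom}
 \int_{\Omega_{2\ell}}|D^2u|+\ell^{-2}\int_{\Omega_{4\ell}}|u|\le C .
\end{equation}

Let $\zeta\in C_c^\infty(B_{2\ell})$ be a standard cutoff equal to $1$ on $B_\ell$. By \eqref{near-atom} and interpolation, $\|\zeta u\|_{W^{2,1}}\le C$. As in \eqref{repr},
\[
 (1-\zeta)u=G_0\tilde f+\sum_jH\big((1-\zeta)\phi_j\big),\qquad\tilde f:=2\nabla\zeta\cdot\nabla u+u\Delta\zeta .
\]
By \eqref{loc-grad} and \eqref{near-atom}, $|\tilde f|\le C\ell^{-n}\chi_{B_{2\ell}}$. Since $\rho(x_0)\le C\ell$, \eqref{dir-atom} gives $\|G_0\tilde f\|_{W^{2,1}}\le C$. Finally, $(1-\zeta)\phi_j$ satisfies \eqref{pieces}, and hence \eqref{pieces-1}, without the term containing $f$. This is clear if $T_j$ misses $B_{2\ell}$. Otherwise $\ell/2\le\ell_j\le2\ell$, and we apply \eqref{loc-W2q} on balls of radius $\ell/10$ centered in $\Omega_{\ell_j}(x_j)\setminus B_\ell$. Their doubles miss the support of $f$. Summation in $j$ completes the proof.
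\end{proof}

The interpolation inequality on the sets $\Omega_{c_*\delta(x)}(x)$ gives, for $1\le p<\infty$,
\begin{equation}\label{interp}
 \|\delta^{-1}\nabla u\|_{L^p(\Omega)}\le C\|D^2u\|_{L^p(\Omega)}+C\|\delta^{-2}u\|_{L^p(\Omega)}.
\end{equation}
So \eqref{main-est} and \eqref{weighted-est} both reduce to bounds for $\delta^{-2}Gf$ in $L^p(E)$, with $E=T$ and $E=\Omega$ respectively.

\section{The endpoint estimate for Hardy data}\label{sec-hardy}

\subsection{Potentials of Carleson measures}

\begin{lemma}\label{lem-carleson}
Assume \eqref{AR}. There is $\beta>0$ with the following property. Let $V$ be a bounded function on $\Omega$ with $0\le V\le d^{-2}$. Suppose that the measure $\mu$ with density $d(x)V(x)\chi_\Omega(x)$ satisfies $\mu(B_s(x))\le\kappa s^{n-1}$ for all balls. Then, for $x\in\overline\Omega\setminus\cD$,
\[
 GV(x)\le Cm(x)^\beta,\qquad m(x):=\sup_{s\ge d(x)}s^{1-n}\mu(B_s(x))\le\kappa,
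\]
where $C$ depends only on $\Omega$, $\cD$ and $\kappa$.
\end{lemma}

\begin{proof}
We may assume $V\not\equiv0$. Let $w=GV$, and let $0<\beta\le1/(2n)$ be chosen later. Since $m$ has a positive lower bound, $\Lambda:=\sup w/m^\beta$ is finite. The constants below do not depend on $\beta$ or $\Lambda$.

Fix $x\in\overline\Omega\setminus\cD$, put $\ell=\ell(x)$, and choose $x^*\in\Omega_\ell(x)$ with $\rho(x^*)\ge\ell/4$. Since $\ell^2V\le1$ on $\Omega_{2\ell}(x)$,
\begin{equation}\label{V-local}
 \ell^2\Big(\fint_{\Omega_{2\ell}(x)}V^{2n}\Big)^{1/(2n)}\le\Big(\fint_{\Omega_{2\ell}(x)}\ell^2V\Big)^{1/(2n)}\le Cm(x)^{1/(2n)}\le Cm(x)^\beta .
\end{equation}
We estimate the two terms of $w=G_0V+Hw$ at $x^*$. By \eqref{kernels}, H\"older's inequality and \eqref{V-local},
\[
 G_0V(x^*)\le C\ell\int_{\Omega_{2\ell}(x)}\frac{V(y)}{|x^*-y|^{n-1}}\,dy+C\ell\sum_{i\ge1}(2^i\ell)^{-n}\mu(B_{2^i\ell}(x))\le Cm(x)^\beta .
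\]

For the second term we argue as in \cite{CR}. If $R\ge d(x)$ and $y\in\cN\cap B_R(x)$, then
\[
 m(y)\le m_R(y)+2^{n-1}m(x),\qquad m_R(y):=\sup_{0<s\le R}s^{1-n}\mu(B_s(y)).
\]
The Vitali lemma gives
\[
 \sigma\big(\p\Omega\cap B_R(x)\cap\{m_R>\lambda\}\big)\le C\lambda^{-1}\mu(B_{2R}(x))\le C\lambda^{-1}R^{n-1}m(x).
\]
Hence $\int_{\cN\cap B_R(x)}m^{1/2}\,d\sigma\le CR^{n-1}m(x)^{1/2}$. Since $P(x^*,y)\simeq\ell(\ell+|x-y|)^{-n}$, a dyadic summation in $R$ gives the first of the inequalities
\[
 \int_\cN P(x^*,\cdot)\,m^{1/2}\,d\sigma\le(C_1m(x))^{1/2},\qquad\int_\cN P(x^*,\cdot)\,d\sigma\le1-c_0 .
\]
The second, with $c_0\in(0,1)$, holds because $\sigma(\cD\cap B_{2d(x)}(x))\ge c\ell^{n-1}$ by \eqref{AR}. Enlarging $C_1$, we also have $m\le C_1m(x)$ on $\Omega_{2\ell}(x)$.

Put $M:=\Lambda(C_1m(x))^\beta$. Since $w=0$ on $\cD$ and $\beta\le1/4$, H\"older's inequality gives $Hw(x^*)\le(1-c_0)^{1/2}M$. Therefore
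\[
 M-w\ge0\ \text{ in }\Omega_{2\ell}(x),\qquad M-w(x^*)\ge\big(1-(1-c_0)^{1/2}\big)M-Cm(x)^\beta .
\]
Apply \eqref{harnack} to $M-w$ and use \eqref{V-local}. We obtain $w(x)\le(1-c_1)M+Cm(x)^\beta$, where $c_1\in(0,1)$ and $C_1$ depend only on $\Omega$ and $\cD$. Taking the supremum over $x$,
\[
 \Lambda\le(1-c_1)C_1^\beta\Lambda+C .
\]
It remains to choose $\beta$ so small that $(1-c_1)C_1^\beta<1$.
\end{proof}

\subsection{Existence for Hardy data}\label{sec-thin}
For $\epsi\ge0$, call a measurable set $E\subset\Omega$ \emph{$\epsi$-thin} if
\[
 \int_{E\cap B_r(z)\cap\{\delta<tr\}}\delta^{-1}\le Ct^\epsi r^{n-1}\qquad(z\in\Gamma,\ r\le r_0,\ 0<t\le1).
\]
If $T_j$ meets $B_r(z)\cap\{\delta<tr\}$, then $\p\Omega\cap B_{\ell_j/10}(x_j)$ lies in $\cN\cap B_{2r}(z)\cap\{\delta<2tr\}$. These surface balls are disjoint, and $\int_{T_j}\delta^{-1}\le C\ell_j^{n-1}$. Consequently $T$ is always $0$-thin, and under \eqref{TL} it is $\epsi$-thin for some $\epsi>0$. Under \eqref{CS}, the whole of $\Omega$ is $\epsi$-thin for some $\epsi>0$, by \eqref{porous}.

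If $E$ is $0$-thin, then $\int_{E\cap B_s(x)}\delta^{-1}\le Cs^{n-1}$ for every ball. For small $s$ this is immediate if $\delta(x)\ge2s$, and otherwise $B_s(x)\subset B_{3s}(z)$ for some $z\in\Gamma$. For large $s$ it follows by covering $\Omega$.

Now assume \eqref{AR}. Since $d\le\delta$, Lemma~\ref{lem-carleson} applies, with a uniform $\kappa$, to every bounded $V$ with $0\le V\le\chi_E\delta^{-2}$. Thus $\int V|Gf|\le\int|f|\,GV\le C\|f\|_{L^1}$, and monotone convergence gives
\[
 \|\delta^{-2}Gf\|_{L^1(E)}\le C\|f\|_{L^1(\Omega)}.
\]
With $E=T$, Proposition~\ref{prop-whitney}(b) yields $\|Ga\|_{W^{2,1}}\le C$ for every atom $a$. If $f=\sum\lambda_ja_j$, then $u=\sum\lambda_jGa_j$ converges in $W^{2,1}$ and solves \eqref{P}. Under \eqref{CS} we may take $E=\Omega$, and \eqref{interp} gives \eqref{weighted-est} for $p=1$. This proves sufficiency in Theorem~\ref{thm-char}(a), and in (c) for $p=1$.

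\section{Uniqueness and positivity}\label{sec-unique}

No regularity of $\cD$ is needed in this section.

\begin{proposition}\label{prop-unique}
Suppose that $\sigma(\cD)>0$ and that $u\in W^{2,1}(\Omega)$ solves \eqref{P} with $f$ bounded. Then $\int|\nabla u|^2\le\int|fu|$. In particular $u=0$ if $f=0$. If $f\ge0$, then $u\ge0$.
\end{proposition}

\begin{proof}
Let $\Theta\in C^1(\bR)$ be bounded and nondecreasing, with $\Theta(0)=0$. Take smooth $u_i\to u$ in $W^{2,1}(\Omega)$, such that $u_i$ and $\nabla u_i$ converge a.e.\ in $\Omega$ and on $\p\Omega$. Then
\[
 \int_\Omega\Theta'(u_i)|\nabla u_i|^2=\int_{\p\Omega}\Theta(u_i)\,\p_\nu u_i\,d\sigma-\int_\Omega\Theta(u_i)\Delta u_i .
\]
Here $\p_\nu u_i$ and $\Delta u_i$ converge in $L^1$, and $\Theta(u)\p_\nu u=0$ a.e.\ on $\p\Omega$. Fatou's lemma gives $\int\Theta'(u)|\nabla u|^2\le\int f\,\Theta(u)$. For the first claim take $\Theta(s)=N\arctan(s/N)$ and let $N\to\infty$. For the last, take $\Theta=0$ on $[0,\infty)$ and $\Theta'>0$ on $(-\infty,0)$. Then $u_-$ is constant, and it vanishes on $\cD$.
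\end{proof}

If \eqref{P} is solvable in $W^{2,p}$, the divergence theorem with $f=1$ shows that $\sigma(\cD)>0$. Solutions are therefore unique, and \eqref{main-est} follows from the closed graph theorem.

We also note a sign property. If $w\in W^{2,1}(\Omega)$ is nonnegative and vanishes on $\cD$, then
\begin{equation}\label{sign}
 \nabla w=(\p_\nu w)\nu\quad\text{and}\quad\p_\nu w\le0\qquad\sigma\text{-a.e.\ on }\cD .
\end{equation}
Indeed, the trace of $w$ lies in $W^{1,1}(\p\Omega)$, so its tangential gradient vanishes a.e.\ on its zero set. In a boundary chart, $w$ is $C^1$ up to the boundary along a.e.\ vertical segment, and this gives the sign.

\section{A dyadic lemma and solvability for $p>1$}\label{sec-Lp}

In this section \eqref{AR} is in force. Let $E\subset\Omega$, $1\le p<\infty$ and $a>0$. We say that $E$ has \emph{$(p,a)$-decay} if
\begin{equation}\label{pa}
 \int_{E\cap B_r(z)\cap\{\delta<tr\}}v^p\le Ct^a\int_{\Omega_{8r}(z)}v^p
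\end{equation}
for all $z\in\Gamma$, $r\le r_0/8$, $0<t\le1$, and all nonnegative local solutions $v$ in $\Omega_{8r}(z)$. The next lemma takes the place of the real-variable interpolation in \cite{KL}.

\begin{lemma}\label{lem-dyadic}
Let $f\ge0$ be bounded. There are functions $U_k\ge0$, $k\ge-1$, such that $\chi_E\delta^{-2}Gf\le\sum_kU_k$ and, whenever $E$ has $(p,a)$-decay,
\[
 \|U_k\|_{L^p}^p\le C2^{k(2p-a)}\|f\|_{L^p}^p .
\]
In particular, $(p,a)$-decay with $a>2p$ implies $\|\delta^{-2}Gf\|_{L^p(E)}\le C\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $s_j=2^{-j}r_0/16$ and $S_j=\Omega\cap\{s_{j+1}\le\delta<s_j\}$. Let $Z_j$ be a maximal $s_j$-separated subset of $\Gamma$. For $z\in Z_j$ put
\[
 A_{0,z}=\Omega\setminus B_{16s_0}(z),\qquad A_{j,z}=\Omega_{40s_j}(z)\setminus B_{16s_j}(z)\ \ (j\ge1),\qquad v_{j,z}=G(f\chi_{A_{j,z}}).
\]
Let $x\in S_i$ and $j\le i$. Some $z\in Z_j$ has $|x-z|<2s_j$. For this $z$, the set $A_{j,z}$ contains all $y\in\Omega$ with $18s_j\le|y-x|<36s_j$, the upper restriction being unnecessary if $j=0$. The remaining points satisfy $|y-x|<18s_i$, and hence $\delta(y)<19s_i$. So we may take
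\begin{align*}
 U_{-1}&=\delta^{-2}\chi_{\{\delta\ge s_0\}}Gf+\delta^{-2}\sum_{i\ge0}\chi_{S_i}G(f\chi_{\{\delta<19s_i\}}),\\
 U_k&=\chi_E\delta^{-2}\sum_{j\ge0}\chi_{S_{j+k}}\sum_{z\in Z_j}\chi_{B_{2s_j}(z)}v_{j,z}\qquad(k\ge0).
\end{align*}
The sets $S_j$ are disjoint. For fixed $j$, the balls $B_{2s_j}(z)$ and the sets $A_{j,z}$ have bounded overlap and lie in $\{\delta<Cs_j\}$. Apply \eqref{pa} with $r=2s_j$ and $t=2^{-k-1}$, and then Lemma~\ref{lem-schur} at scale $Cs_j$. For $k\ge0$ this gives
\[
 \|U_k\|_{L^p}^p\le C2^{k(2p-a)}\sum_{j,z}s_j^{-2p}\int_{\Omega_{16s_j}(z)}v_{j,z}^p\le C2^{k(2p-a)}\int_\Omega f^p\sum_{j:\ \delta<Cs_j}(\delta/s_j)^\gamma .
\]
The last sum is bounded. The bound for $U_{-1}$ follows in the same way from Lemma~\ref{lem-schur} alone.
\end{proof}

\subsection{Exponents close to $1$}
We complete the proof of sufficiency in Theorem~\ref{thm-char}. Let $E$ be $\epsi$-thin with $\epsi>0$. We claim that $E$ has $(p,2+\epsi\beta)$-decay for every $p\ge1$.

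Let $E_t$ be the set on the left of \eqref{pa}, and put $V=(tr)^{-2}\chi_{E_t}$ and $w=GV$. Then $V\le\chi_E\delta^{-2}$, and the associated measure $\mu$ has mass at most $Ct^\epsi r^{n-1}$. Outside $B_{2r}(z)$ we have $m\le Ct^\epsi$, so $w\le Ct^{\epsi\beta}$ there by Lemma~\ref{lem-carleson}. Let $\zeta$ be a standard cutoff equal to $1$ on $B_{3r}(z)$ and supported in $B_{7r/2}(z)$. Test the equation for $w$ with $\zeta v$, test the equation for $v$ with $\zeta w$, and subtract. With Caccioppoli's inequality in $\Omega_{4r}(z)\setminus B_{2r}(z)$, we get
\[
 \int Vv=\int(v\nabla w-w\nabla v)\cdot\nabla\zeta\le Cr^{n-2}t^{\epsi\beta}\sup_{\Omega_{4r}(z)}v .
\]
Hence $\int_{E_t}v^p\le Ct^{2+\epsi\beta}r^n\sup_{\Omega_{4r}(z)}v^p$, and \eqref{loc-bdd} proves the claim.

Take $E=T$ under \eqref{TL}, and $E=\Omega$ under \eqref{CS}. Let $1<p<\min\{1+\epsi\beta/2,\,1/(1-\alpha)\}$. Since $|Gf|\le G|f|$, Lemma~\ref{lem-dyadic}, Proposition~\ref{prop-whitney}(a) and \eqref{interp} give \eqref{main-est}, respectively \eqref{weighted-est}, for bounded $f$. The general case follows by density.

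\subsection{Decay along a Lipschitz interface}

\begin{lemma}\label{lem-lip}
Let $\cD$ be a $(\theta,L)$-patch and let $1\le p\le2$. Then \eqref{pa} holds with $E=\Omega$, $a=2+p/2$ and $C=C(n,\alpha,L)$, for all $t\in(0,1]$ with $t\ge4\theta$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to an exact graph in a flat boundary.}
Rescale so that $z=0$ and $4r=1$, and use the coordinates of Definition~\ref{def-patch} for $B_1$. By \eqref{loc-bdd}, it suffices to assume $0\le v\le1$ in $\Omega_1$ and to prove
\begin{equation}\label{lip-goal}
 \int_{\Omega_{1/4}\cap\{\delta<t\}}v^p\le Ct^{2+p/2}\qquad\text{for }t\ge\theta .
\end{equation}
Let $\psi$ describe $\p\Omega$ and let $\varrho$ be a standard mollifier on $\bR^{n-1}$. Flatten the boundary by
\[
 \Phi(y)=\Big(y',\ y_n+\int\psi(y'-y_n\xi)\varrho(\xi)\,d\xi\Big).
\]
This map is $C^{1,\alpha}$-close to the identity, and $|D^2\Phi|\le Cy_n^{\alpha-1}$. The function $v\circ\Phi$, again denoted by $v$, solves a mixed problem for $\operatorname{div}(A\nabla v)=0$ in the half-ball $B_{7/8}^+$. The matrix $A$ is symmetric and uniformly elliptic, and
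\begin{equation}\label{A-mod}
 |A(y+se_1)-A(y)|\le C\min\{|s|^\alpha,\ |s|y_n^{\alpha-1}\}.
\end{equation}
Put
\[
 \cD_*=\{y_n=0,\ y_1\le\varphi(y'')-\theta\},\qquad\Gamma_*=\{y_n=0,\ y_1=\varphi(y'')-\theta\},\qquad\delta_*=\dist(\cdot,\Gamma_*).
\]
Let $w$ minimize $\cE(w)=\int_{B_{3/4}^+}A\nabla w\cdot\nabla w$ among the functions which equal $v$ on the spherical boundary and vanish on $\cD_*$. Since $v$ is a competitor, $\cE(w)\le\cE(v)\le C$. Truncation gives $0\le w\le1$. Then $(v-w)_+$ is a test function for both problems, so $v\le w$.

The set in \eqref{lip-goal} corresponds to a subset of $B_{1/2}^+\cap\{\delta_*<4t\}$, which has measure at most $Ct^2$. By H\"older's inequality it is enough to prove the case $b=1$ of the statement
\begin{equation}
 \int_{B_R^+\cap\{\delta_*<t\}}w^2\le C_Rt^{2+b}\qquad\text{for all }R<3/4\text{ and }t>0.
 \tag{$S_b$}\label{Sb}
\end{equation}
The case $b=0$ is trivial, and only small $t$ matter. Decreasing $\alpha$, we may take it irrational. We show that \eqref{Sb}, with $0\le b<1$ and $b+\alpha\ne1$, implies $(S_{b'})$ for $b'=\min\{1,b+\alpha\}$. Finitely many repetitions then prove the lemma.

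\medskip\noindent\textbf{Step 2. Translation into the Dirichlet set.}
Fix $R<R'<3/4$ and $\zeta\in C_c^\infty(B_{R'})$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_R}$. For small $t>0$ put $w_t(y)=w(y-t\zeta(y)e_1)$. The set $\cD_*$ is stable under translation in the direction $-e_1$, so $w_t$ is a competitor. Minimality, a change of variables and \eqref{A-mod} give
\begin{equation}\label{transl}
 \cE(w_t-w)=\cE(w_t)-\cE(w)\le Ct+C\int_{B_{R'}^+}\min\{t^\alpha,\ ty_n^{\alpha-1}\}|\nabla w|^2 .
\end{equation}
By Caccioppoli's inequality on balls of radius comparable to $t$, and by \eqref{Sb} on a larger half-ball, the region $\{\delta_*<t\}$ contributes at most $Ct^{\alpha+b}$. If $s\le\delta_*(y)<2s$, only one boundary condition is present near $y$, and \eqref{loc-grad} gives
\[
 |\nabla w(y)|^2\le Cs^{-2-n}\int_{B_{cs}(y)\cap\bR^n_+}w^2,
\]
with $c$ small depending on $R'$. The integral of $|y_n|^{\alpha-1}$ over any ball of radius $cs$ is at most $Cs^{n+\alpha-1}$. Fubini's theorem and \eqref{Sb} therefore yield
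\[
 \int_{B_{R'}^+\cap\{s\le\delta_*<2s\}}y_n^{\alpha-1}|\nabla w|^2\le Cs^{\alpha+b-1}.
\]
Summing over $s=2^it\le2$, $i\ge0$, in \eqref{transl}, we obtain
\begin{equation}\label{diff}
 \int_{B_{3/4}^+}|\nabla(w_t-w)|^2\le Ct^{b'}.
\end{equation}

\medskip\noindent\textbf{Step 3. Return to $w$.}
Let $\xi\in\Gamma_*\cap B_{R+t}$, with $t$ so small that $\zeta=1$ on $B_{10t}(\xi)$. Let $I$ be the disc in $\{y_n=0\}$ with center $\xi+te_1/2$ and radius $t/(8+8L)$. Its double misses $\cD_*$, whereas $I-te_1\subset\cD_*$. Hence $w-w_t$ equals $w$ on $I$ and vanishes on $I-te_1$. Both discs lie in $B_t(\xi)$, so the trace and Poincar\'e inequalities give
\[
 t^{n-2}\inf_Iw^2\le C\int_{B_t^+(\xi)}|\nabla(w_t-w)|^2 .
\]
By \eqref{harnack} near $I$ and interior Harnack chains, $w(y)\le C(t/y_n)^N\inf_Iw$ in $B_{4t}^+(\xi)$ for some $N=N(n)$. Now \eqref{loc-bdd} with $s=1/(2N)$ gives $\sup_{B_{2t}^+(\xi)}w\le C\inf_Iw$. Thus
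\[
 \int_{B_{2t}^+(\xi)}w^2\le Ct^2\int_{B_t^+(\xi)}|\nabla(w_t-w)|^2 .
\]
Sum over a maximal $t$-separated set of points $\xi$ and use \eqref{diff}. This proves $(S_{b'})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-range}(a)}
First let $\cD$ be a single $(\theta_0,L)$-patch. Since $p<4/3$, we can fix $a$ with $2p<a<2+p/2$. For $z,r,v$ as in \eqref{pa}, put
\[
 J(s,R)=\int_{\Omega_R(z)\cap\{\delta<s\}}v^p .
\]
Let $\tau\le1/16$, $\theta_0=2\tau$, $s\le r$ and $R\le4r$. The set $\Omega_R(z)\cap\{\delta<\tau s\}$ is covered by the balls $B_{s/8}(\xi)$, where $\xi$ runs over a maximal $s/16$-separated subset of $\Gamma\cap B_{R+s/16}(z)$. Applying Lemma~\ref{lem-lip} in each of them with $t=8\tau$, we get
\[
 J(\tau s,R)\le C_1\tau^{2+p/2}J(s,R+2s),\qquad C_1=C_1(n,\alpha,L).
\]
Choose $\tau$ so that $C_1\tau^{2+p/2}\le\tau^a$. Iteration gives $J(\tau^kr,r)\le\tau^{ka}J(r,4r)$ for all $k\ge0$. So $\Omega$ has $(p,a)$-decay, and Lemma~\ref{lem-dyadic} gives
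\begin{equation}\label{weighted-G}
 \|\delta^{-2}Gf\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}.
\end{equation}

Now let $\cD=\bigcup_i\cD_i$ be a finite union of patches, and let $\Gamma_i$, $\delta_i$, $G_i$ refer to $\cD_i$. Then $\Gamma\subset\bigcup_i\Gamma_i$. For $f\ge0$, the function $(Gf-G_if)_+$ is a test function for both problems, so $Gf\le G_if$. Therefore
\begin{equation}\label{union}
 \delta^{-2}|Gf|\le\sum_{i:\ \Gamma_i\ne\emptyset}\delta_i^{-2}G_i|f|,
\end{equation}
and \eqref{weighted-G} remains true. Proposition~\ref{prop-whitney}(a), \eqref{interp} and density complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm-range}(b)}
Since $L^{4/3,\infty}$ is normable, it suffices to prove $\|D^2u\|_{L^{4/3,\infty}}\le C|F|^{3/4}$ for $f=\chi_F$ and $u=Gf$.

For a single Lipschitz patch, $\Omega$ has $(1,5/2)$-decay and $(2,3)$-decay by Lemma~\ref{lem-lip}. Lemma~\ref{lem-dyadic} gives $\|U_k\|_{L^1}\le C2^{-k/2}|F|$ and $\|U_k\|_{L^2}^2\le C2^k|F|$. Following Bourgain \cite{Bo}, we split the sum at an index $k_0\ge0$ and find
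\[
 |\{\delta^{-2}u>\lambda\}|\le C\big(\lambda^{-2}2^{k_0}+\lambda^{-1}2^{-k_0/2}\big)|F| .
\]
For $\lambda\ge1$ take $2^{k_0}\simeq\lambda^{2/3}$, and for $\lambda<1$ use the $L^1$ bounds alone. This gives
\[
 |\{\delta^{-2}u>\lambda\}|\le C\lambda^{-4/3}|F|\qquad\text{for all }\lambda>0.
\]
By \eqref{union} the same holds for finite unions. It then also holds for $\cM U$, where $U=\chi_T\delta^{-2}u$ and $\cM$ is the Hardy--Littlewood maximal operator.

Let $\phi=\sum\phi_j$ be as in Section~\ref{sec-whitney}, and fix $4/3<q<1/(1-\alpha)$. The sets $T_j$ with $\fint_{T_j}U>\lambda$ lie in $\{\cM U>c\lambda\}$. On the others, $\fint_{T_j}U\le C\min\{\cM U,\lambda\}$. For $\lambda\ge1$, \eqref{pieces} therefore gives
\[
 |\{|D^2\phi|>\lambda\}|\le|\{\cM U>c\lambda\}|+C\lambda^{-q}\Big(|F|+\int\min\{\cM U,\lambda\}^q\Big)\le C\lambda^{-4/3}|F| .
\]
For $\lambda<1$ the same bound follows from \eqref{pieces} and \eqref{weighted-G} with any fixed exponent in $(1,4/3)$. Finally $u=\phi+G_0(f+\Delta\phi)$, and $D^2G_0$ is bounded on $L^{4/3,\infty}$ by real interpolation. \qed

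\section{Necessity and sharpness}\label{sec-nec}

\subsection{Necessity of Ahlfors regularity}
For $y\in\p\Omega$ put $F^*(y)=\sup_{s>0}s^{-n}\int_{\Omega_s(y)}|F|$. We need the trace inequality
\begin{equation}\label{adams}
 \|F^*\|_{L^1(\p\Omega)}\le C\|F\|_{W^{1,1}(\Omega)},
\end{equation}
which goes back to Adams \cite{Ad}. We recall the argument. By extension and Fatou's lemma we may take $0\le F\in C_c^\infty(\bR^n)$. Direct integration gives $\|\chi_B^*\|_{L^1(\p\Omega)}\le Cr^{n-1}$ for a ball $B$ of radius $r$. By the boxing inequality, a.e.\ set $\{F>\lambda\}$ is covered by balls with $\sum r_i^{n-1}\le C\mathcal H^{n-1}(\{F=\lambda\})$. Integration in $\lambda$ and the coarea formula give \eqref{adams}.

Suppose that \eqref{P} is solvable in $W^{2,1}$. Let $x_0\in\cD$, let $R$ be small, and let $u$ be the solution for the atom $f=\chi_{\Omega_R(x_0)}/|\Omega_R(x_0)|$. By \eqref{main-est} and \eqref{adams}, $\|(\nabla u)^*\|_{L^1(\p\Omega)}\le C$. By Proposition~\ref{prop-unique} and \eqref{sign}, the flux $k:=-\p_\nu u$ is nonnegative. It vanishes on $\cN$, and for Lipschitz $h$,
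\begin{equation}\label{flux}
 \int_\Omega\nabla u\cdot\nabla h=\int_\Omega fh-\int_\cD kh\,d\sigma .
\end{equation}
In particular $\int k\,d\sigma=1$.

\medskip\noindent\textbf{Step 1. The flux stays near $x_0$.}
There is $K$, independent of $x_0$ and $R$, such that
\begin{equation}\label{half-flux}
 \int_{\cD\cap B_{KR}(x_0)}k\,d\sigma\ge\frac12\qquad\text{whenever }KR\le r_0 .
\end{equation}
Indeed, suppose that \eqref{half-flux} fails. Let $y\in\p\Omega$ with $s:=|y-x_0|\in[R,KR/2]$. Use in \eqref{flux} a cutoff equal to $1$ on $B_s(x_0)$ and supported in $B_{2s}(x_0)$. This gives $1/2\le Cs^{-1}\int_{\Omega_{3s}(y)}|\nabla u|$, so $(\nabla u)^*(y)\ge c|y-x_0|^{1-n}$. Integration in $y$ yields $\log K\le C$.

\medskip\noindent\textbf{Step 2. The flux does not concentrate.}
Let $\cM_\sigma k(y)=\sup_{s>0}s^{1-n}\int_{\cD\cap B_s(y)}k\,d\sigma$. Use in \eqref{flux} a cutoff equal to $1$ on $B_s(y)$ and supported in $B_{2s}(y)$. Since $\int_{B_{2s}(y)}f\le C\min\{1,(s/R)^n\}$, we get
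\[
 \cM_\sigma k\le C(\nabla u)^*+CR^{1-n}\qquad\text{on }\p\Omega .
\]
The Calder\'on--Zygmund decomposition on $\p\Omega$ gives Stein's reverse inequality \cite{St},
\[
 \lambda^{-1}\int_{\{k>\lambda\}}k\,d\sigma\le C\sigma(\{\cM_\sigma k>c\lambda\})\qquad(\lambda\ge C).
\]
For $\lambda\ge C_2R^{1-n}$, with $C_2$ large, the right-hand side is at most $C\sigma(\{(\nabla u)^*>c'\lambda\})$. Integrating over these $\lambda$, we obtain $\int k\log^+(R^{n-1}k/C_2)\,d\sigma\le C$. Hence, for $N>C_2$,
\[
 \frac12\le\int_{\cD\cap B_{KR}(x_0)}k\,d\sigma\le NR^{1-n}\sigma(\cD\cap B_{KR}(x_0))+\frac{C}{\log(N/C_2)}.
\]
A large fixed $N$ gives \eqref{AR}. This completes the proof of Theorem~\ref{thm-char}(a).

\subsection{Necessity of the corkscrew condition}
Keep this notation, take $x_0\in\Gamma$, and assume in addition that $\|\delta^{-1}\nabla u\|_{L^1}\le C$. Put $F=\cD\cap\overline{B_{KR}(x_0)}$ and $\tau=R^{-1}\max_F\delta$. For $s>0$ with $\tau R\le s\le cR$, use in \eqref{flux} the function
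\[
 h=\min\{1,(2-\dist(\cdot,F)/s)_+\}.
\]
If $c$ is small, then $\int fh\le Cs/R\le1/4$, while $\int kh\,d\sigma\ge1/2$ by \eqref{half-flux}. Since $\delta\le3s$ on the support of $h$,
\[
 \frac14\le\int_\Omega|\nabla u||\nabla h|\le3\int_{\Omega\cap\{s<\dist(\cdot,F)<2s\}}\delta^{-1}|\nabla u| .
\]
These regions are disjoint for $s=2^{-i}R$. Only boundedly many such $s$ can therefore be admissible, and $\tau\ge c'$ for a uniform $c'\in(0,1)$. Choose $y\in F$ with $\delta(y)\ge c'R$. The connected set $\p\Omega\cap B_{c'R}(y)$ lies in $\cD\cap B_{2KR}(x_0)$. This is \eqref{CS}, and Theorem~\ref{thm-char}(c) is proved.

\subsection{Necessity of thin layers}
Assume \eqref{AR} and solvability for some $p>1$. Let $z\in\Gamma$, $r\le r_0/4$ and $f=\chi_{\Omega_r(z)}$. By Section~\ref{sec-thin} and uniqueness the solution is $u=Gf$, and $\int|D^2u|^p\le Cr^n$. The maximum principle gives $u\ge G_0f$. Applying \eqref{sign} to $u-G_0f$ and using \eqref{kernels}, we get
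\[
 -\p_\nu u(y)\ge\int_{\Omega_r(z)}P(x,y)\,dx\ge cr\qquad\text{for a.e.\ }y\in\cD\cap B_{2r}(z).
\]
The gradient of $u$ is normal on $\cD$ and tangential on $\cN$. So, for a.e.\ $y\in\cD\cap B_{2r}(z)$ and $\tilde y\in\cN\cap B_{2r}(z)$,
\begin{equation}\label{jump}
 |\nabla u(y)-\nabla u(\tilde y)|\ge|\p_\nu u(y)|\,\nu(y)\cdot\nu(\tilde y)\ge cr .
\end{equation}
For $s\le r/4$ let $Y_s=\cN\cap B_r(z)\cap\{s\le\delta<2s\}$. If $x\in Y_s$, both $\cD$ and $\cN$ have measure at least $cs^{n-1}$ in $B_{3s}(x)$. By \eqref{jump} and the trace and Poincar\'e inequalities for $\nabla u$,
\[
 cr\le s\fint_{\Omega_{3s}(x)}|D^2u|,\qquad\text{and hence}\qquad\int_{\Omega_{3s}(x)}|D^2u|^p\ge cs^n(r/s)^p .
\]
An $s$-separated subset of $Y_s$ thus has at most $C(r/s)^{n-p}$ points, and $\sigma(Y_s)\le C(s/r)^{p-1}r^{n-1}$. A dyadic summation gives \eqref{TL} with $\epsi=p-1$. The proof of Theorem~\ref{thm-char} is complete.

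\subsection{Proof of Proposition~\ref{prop-sharp}}
(a) In a chart around a point of $\Gamma$, both $\cD$ and $\cN$ have positive measure. Since $\mathcal H^{n-2}(\Gamma)<\infty$, the set $\cD$ has finite and nonzero perimeter there. By De Giorgi's blow-up theorem \cite[Chapter~5]{EG}, there is a point of $\Gamma$, which we take as the origin, with the following property. In suitable coordinates, as $r\to0$, the domains $\Omega/r$ converge to $\bR^n_+$ locally in $C^1$, and the projections of $\cD/r$ converge locally in measure to $\{x_n=0,\ x_1<0\}$.

Let $\zeta_1,\zeta_2$ be smooth cutoffs with small supports, equal to $1$ near $0$, and put
\[
 S(x)=\zeta_1(x_1^2+x_n^2)\,\zeta_2(x'')\operatorname{Re}\sqrt{x_1+ix_n}\qquad\text{in }\bR^n_+ .
\]
On $\{x_n=0\}$ we have $S=0$ for $x_1<0$ and $\p_nS=0$ for $x_1>0$. The function $f=-\Delta S$, extended by zero, is bounded and supported in $B_1$. Moreover $D^2S\notin L^{4/3}$.

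Suppose that \eqref{P} is solvable for some $p\ge4/3$. Let $u_r$ solve the rescaled problem in $\Omega/r$ with datum $f$. By \eqref{main-est} and scaling, $\|D^2u_r\|_{L^p}\le C$. Proposition~\ref{prop-unique} and Poincar\'e's inequality in $(\Omega/r)\cap B_1$ give $\|\nabla u_r\|_{L^2}\le C$. After a vertical flattening, $u_r$ and $\nabla u_r$ are locally bounded in $W^{1,p}$, so their traces are locally compact in $L^1$. A subsequence therefore converges to some $u\in W^{2,p}_{\rm loc}(\overline{\bR^n_+})$, with $\nabla u\in L^2(\bR^n_+)$, which solves the same mixed problem as $S$. For $w=u-S$, the Caccioppoli and Poincar\'e inequalities give
\[
 \int_{B_R^+}|\nabla w|^2\le CR^{-2}\int_{B_{2R}^+\setminus B_R}w^2\le C\int_{B_{2R}^+\setminus B_R}|\nabla w|^2\longrightarrow0\qquad(R\to\infty).
\]
Thus $S=u\in W^{2,p}_{\rm loc}(\overline{\bR^n_+})$, a contradiction.

\medskip
(b) Define
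\[
 \varphi(s)=2^{-j}\min\{1,\ 4\dist(j2^js,\mathbb Z)\}\qquad\text{for }2^{-j}\le s\le2^{1-j},\ j\ge1,
\]
and $\varphi=0$ elsewhere. Over a distance $h\le1/2$, the $j$th piece varies by at most $\min\{2^{-j},4jh\}\le Ch\log(1/h)$. So $\varphi$ has the stated modulus of continuity. Let $\Omega\subset\bR^3$ be a smooth domain whose boundary contains $B_{10}\cap\{x_3=0\}$, and put
\[
 \cD=\{x_3=0,\ |x_2|\le2,\ -1\le x_1\le\varphi(x_2)\}.
\]
This set is a rectangle together with, for each $j$, a row of $j$ trapezoidal teeth in the square $Q_j=[0,2^{-j}]\times[2^{-j},2^{1-j}]$. Each tooth has height $2^{-j}$, base $b_j=2^{-j}/j$ and top $b_j/2$.

Let $x$ lie in a tooth in $Q_j$. A fixed proportion of the disc of radius $r$ about $x$ is occupied by this tooth if $r\le4b_j$, by the teeth in $Q_j$ if $4b_j\le r\le2^{2-j}$, and by the rectangle for larger $r$. Hence \eqref{AR} holds. On the other hand, $\cN$ occupies one quarter of $Q_j$. We have $\delta\le b_j$ on $Q_j$, and $Q_j\subset B_{3\cdot2^{-j}}(0)$ with $0\in\Gamma$. Letting $j\to\infty$ shows that \eqref{TL} fails. Theorem~\ref{thm-char} now gives the assertion. \qed

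\end{document}
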